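\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gr}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\Gf}{\overline G_f}
\newcommand{\Gm}{\overline G_{\mathcal M}}
\newcommand{\pmg}{\partial_{\mathcal M}G}
\newcommand{\psm}{\partial^{\mathcal M}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}

\title[Fibers of the Martin boundary]{Martin boundary has fibers of unbounded dimension over Floyd boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

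\begin{document}

\begin{abstract}
For a finitely supported random walk on a group with non-trivial Floyd boundary, we describe the part of the Martin boundary lying over the limit set of a subgroup which acts cocompactly outside that set. This applies to every parabolic point of a relatively hyperbolic group, with no assumption on the peripheral subgroups. We then show that for symmetric walks on the right-angled Artin group $(\F_2\times\Z)*\F_2$, a parabolic fiber can contain convex sets of arbitrarily large dimension which miss the closure of the parabolic subgroup. This answers two questions of Gekhtman, Gerasimov, Potyagailo and Yang in the negative.
\end{abstract}

\maketitle

\section{Introduction}

A basic aim in the study of random walks on groups is to recognize the Martin boundary as a space built from the geometry of the group. Let $\mu$ be a finitely supported probability measure whose support generates a group $G$ as a semigroup, and let $\Gr$ be its Green function. The Martin boundary $\pmg$ consists of the limits of the functions $\Gr(\cdot,y)/\Gr(e,y)$ as $y\to\infty$ (see Section 2). When $G$ is non-elementary hyperbolic, Ancona \cite{Ancona} identified it with the Gromov boundary.

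Suppose more generally that the Floyd boundary $\partial_fG$ has at least three points (see Section 3). Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} constructed a continuous equivariant surjection $\pi:\Gm\to\Gf$ from the Martin compactification to the Floyd compactification. They proved that its fibers over conical points are singletons. The problem left open is to find the other fibers.

As in \cite[Section 8]{GGPY}, we fix an infinite subgroup $H<G$ which acts cocompactly on $\Gf\setminus\Lambda H$, where $\Lambda H$ is its limit set. The main example is the stabilizer of a parabolic point $p$ of a relatively hyperbolic group. In that case $\pi^{-1}(\Lambda H)$ is the part of the Martin boundary over $p$.

For $A\subset G$, let $\psm A$ be the set of accumulation points of $A$ in $\Gm$. It is proved in \cite{GGPY} that $\psm H$ contains all minimal points of $\pi^{-1}(\Lambda H)$, and the following questions are asked there.

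\medskip
\begin{itemize}
\item[a)] Is $\pi^{-1}(\Lambda H)=\psm H$?
\item[b)] If the Martin kernels of $\alpha\in\pi^{-1}(\Lambda H)$ and $\beta\in\psm H$ have ratio bounded above and below, is $\alpha=\beta$?
\end{itemize}
\medskip

Both answers are positive when the peripheral subgroups are virtually abelian. For those groups the whole Martin boundary was found by Dussaule, Gekhtman, Gerasimov and Potyagailo \cite{DGGP}; see also \cite{DG}. Earlier, Woess \cite{WoessFree} described the Martin boundary of a free product for measures supported on the union of the factors.

Our first result describes $\pi^{-1}(\Lambda H)$ for arbitrary $H$. Let $\cK(H)$ be the set of all pointwise limits
\begin{equation}\label{twosided}
k(x,y)=\lim_{n\to\infty}\frac{\Gr(x,h_ny)}{\Gr(e,h_n)}\qquad(x,y\in G),
\end{equation}
where $h_n\in H$ leaves every finite set. We call them \emph{two-sided limits} along $H$. Put $Y=\Gm\setminus\pi^{-1}(\Lambda H)$, an open set containing $G$.

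\begin{theorem}[Theorem \ref{fiber}]\label{A}
The map $\Phi(k,y)=k(\cdot,y)/k(e,y)$, defined on $\cK(H)\times G$, extends to a continuous surjection
$$\Phi:\cK(H)\times Y\longrightarrow\pi^{-1}(\Lambda H).$$
In particular, $\pi^{-1}(\Lambda H)$ is the closure of $\bigcup_{y\in G}\psm(Hy)$. It equals $\psm H$ if every point of $\psm H$ is minimal.
\end{theorem}

Thus the fiber is swept out by continuous images of the rest of the Martin compactification, one for each two-sided limit. Its minimal points, in contrast, can be read from a bounded neighborhood of $H$.

\begin{theorem}[Theorem \ref{minimal}]\label{B}
There is a finite set $F\subset G$ such that restriction to $HF$ is a bijection from the minimal points of $\pi^{-1}(\Lambda H)$ onto the normalized minimal harmonic functions of the first return chain on $HF$.
\end{theorem}

The use of this chain comes from \cite{DGGP}. For a relatively hyperbolic group, Theorems \ref{A} and \ref{B} account for all points of the Martin boundary which do not lie over conical points.

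Our main result shows that the variable $y$ in Theorem \ref{A} can contribute as many dimensions as one likes, while the group stays fixed.

\begin{theorem}[Theorem \ref{large}]\label{C}
Let $W$ be a finitely generated nonamenable group, $H=W\times\Z$ and $G=H*\F_2$. For every $m\geq1$ there is a symmetric, finitely supported, generating probability measure on $G$ for which $\pi^{-1}(\Lambda H)$ contains a compact convex set $C$ of dimension $m$.

Every function in $C$ is non-minimal, and has ratio bounded above and below with a point of $\psm H$. If $W$ is free, $C$ can be chosen disjoint from $\psm H$.
\end{theorem}

\begin{corollary}\label{D}
Questions a) and b) have negative answers for the right-angled Artin group $(\F_2\times\Z)*\F_2$. The topological dimension of its Martin boundary is unbounded as the symmetric finitely supported generating measure varies.
\end{corollary}

For hyperbolic groups, and for the groups of \cite{DGGP}, the topology of the Martin boundary does not depend on the measure. For the group of Corollary \ref{D}, even the answer to Question a) depends on it (Remark \ref{adapted}).

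Non-minimal Martin kernels on direct products go back to Picardello and Woess \cite{PW1,PW2}, and a free product containing such kernels is already noted in \cite{GGPY}. What is new in Theorem \ref{C} is that the fiber acquires points which are not limits along $H$, and that they fill open subsets of large affine spaces.

Here is the idea. We join neighboring cosets of $H$ by $N$ parallel edges. A far away point $y$ is then seen from $H$ through a positive vector with $N$ coordinates. This vector is computed by a product of positive matrices, as in Derriennic's work on free groups \cite{Derriennic}. We choose the weights so that these vectors accumulate on a set with non-empty interior. A two-sided limit along the center of $H$ has large rank because $W$ is nonamenable, and it carries this set into the Martin boundary.

Let us be plain about the scope. Theorems \ref{A} and \ref{B} rest on the main estimate of \cite{GGPY} and do not improve it. We do not compute $\cK(H)$ for general $H$, and our examples have infinitely many ends. We obtain nothing on the other main problem considered in \cite{GGPY}, the singularity of harmonic measure; for recent progress on it see \cite{Benard,KT,Bogachev}.

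\section{Random walks on groups}

Throughout, $G$ is nonamenable, and the support of $\mu$ is finite and generates $G$ as a semigroup. A \emph{path} is a sequence $g_0,\dots,g_n$ in $G$ with $n\geq0$. Its \emph{weight} is $\prod_i\mu(g_{i-1}^{-1}g_i)$, and we only consider paths of positive weight. The Green function $\Gr(x,y)$ is the total weight of the paths from $x$ to $y$. It is positive, finite and invariant under left translations. Splitting paths at their first visit to $u$ gives
\begin{equation}\label{harnack}
\Gr(x,u)\,\Gr(u,y)\leq\Gr(e,e)\,\Gr(x,y).
\end{equation}

Put $K(x,y)=\Gr(x,y)/\Gr(e,y)$. The Martin compactification $\Gm=G\sqcup\pmg$ is the smallest compactification of $G$ to which all functions $K(x,\cdot)$ extend continuously. We identify $\alpha\in\pmg$ with the function $K(\cdot,\alpha)$, so $\pmg$ carries the topology of pointwise convergence. These functions are harmonic, that is, they satisfy $\varphi(x)=\sum_g\mu(g)\varphi(xg)$. A positive harmonic function is \emph{minimal} if every positive harmonic function below it is proportional to it.

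We use the following classical facts \cite[Section 24]{Woess}. Every positive harmonic function can be written as $\varphi=\int K(\cdot,\alpha)\,d\nu^\varphi(\alpha)$ for a unique measure $\nu^\varphi$ on the minimal points of $\pmg$. The \emph{$\varphi$-process} is the Markov chain with transition probabilities $\mu(x^{-1}y)\varphi(y)/\varphi(x)$. Started at $e$, it converges almost surely to a point of $\pmg$ with law $\nu^\varphi/\varphi(e)$.

For $A\subset G$, let $E_A(x,u)$ be the probability that the $\mu$-walk started at $x$ first enters $A$ at $u$, time $0$ being allowed. The $\varphi$-process started at $x$ visits $A$ with probability
\begin{equation}\label{hitting}
\frac1{\varphi(x)}\sum_{u\in A}E_A(x,u)\varphi(u).
\end{equation}

Let $\Gr_F(x,y)$ be the total weight of the paths from $x$ to $y$ which visit a set $F$. The next formula is standard. A version for infinite $F$ is used in \cite{KT,Bogachev}.

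\begin{lemma}\label{factor}
If $F$ is finite, the matrix $(\Gr(u,v))_{u,v\in F}$ has an inverse $M_F$, and
$$\Gr_F(x,y)=\sum_{u,v\in F}\Gr(x,u)M_F(u,v)\Gr(v,y).$$
\end{lemma}

\begin{proof}
If $Q_F$ is the matrix of first returns to $F$, then $(\Gr(u,v))=\sum_nQ_F^n$, so $M_F=I-Q_F$. For $u\in F$, let $L(u,y)$ be the weight of the paths from $u$ to $y$ which do not visit $F$ after time $0$. Splitting at the last visit to $F$ gives
$$\Gr_F(x,y)=\sum_{u\in F}\Gr(x,u)L(u,y).$$
For $x\in F$ the left side is $\Gr(x,y)$. Hence $L(u,y)=\sum_vM_F(u,v)\Gr(v,y)$.
\end{proof}

\section{Floyd compactifications and convergence actions}

Let $f$ be a positive, non-increasing, summable function on the non-negative integers with $f(n)/f(n+1)$ bounded. In a Cayley graph of $G$, give an edge at distance $n$ from $e$ the length $f(n)$. The completion of $G$ for the resulting metric is the Floyd compactification $\Gf=G\sqcup\partial_fG$.

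We assume that $\partial_fG$ has at least three points. By Karlsson \cite{Karlsson}, $G$ is then nonamenable and acts on $\Gf$ as a convergence group. This means that every sequence of distinct elements has a subsequence $g_n$, and points $a,b\in\partial_fG$, such that $g_n\to a$ locally uniformly on $\Gf\setminus\{b\}$ and $g_n^{-1}\to b$ locally uniformly on $\Gf\setminus\{a\}$. The limit set $\Lambda H$ is the set of accumulation points of $H$ in $\Gf$.

\begin{lemma}\label{convergence}
Let $h_n\in H$ leave every finite set, and let $x_n$ stay in a compact subset of $\Gf\setminus\Lambda H$. Then every accumulation point of $h_nx_n$ lies in $\Lambda H$.
\end{lemma}

\begin{proof}
Along a subsequence as above, $a=\lim h_ne$ and $b=\lim h_n^{-1}e$ belong to $\Lambda H$. So $x_n$ stays away from $b$, and $h_nx_n\to a$.
\end{proof}

The following is our main input. Disjoint closed sets are at positive Floyd distance from each other, so it is a restatement of \cite[Theorems 1.2 and 1.3]{GGPY}.

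\begin{theorem}[Gekhtman--Gerasimov--Potyagailo--Yang]\label{input}
The identity of $G$ extends to a continuous equivariant surjection $\pi:\Gm\to\Gf$. For disjoint closed sets $A,B\subset\Gf$ and $\ve>0$, there is a finite set $F\ni e$ such that
$$\Gr_F(x,y)\geq(1-\ve)\,\Gr(x,y)\qquad\text{for all }x\in A\cap G,\ y\in B\cap G.$$
\end{theorem}

If $G$ is relatively hyperbolic, then for suitable $f$ the Floyd boundary maps onto the Bowditch boundary \cite{Gerasimov}. The preimage of a parabolic point is the limit set of its stabilizer $H$ \cite[Theorem A]{GP1}, and $H$ acts cocompactly on $\Gf\setminus\Lambda H$ \cite[Theorem B]{GP2}.

In Sections 4 and 5, $H$ is any infinite subgroup with this cocompactness property. We fix a compact set $D\subset\Gf\setminus\Lambda H$ whose $H$-translates cover $\Gf\setminus\Lambda H$.

\section{Proof of Theorem \ref{A}: two-sided limits}

For $h\in H$ put $k_h(x,y)=\Gr(x,hy)/\Gr(e,h)$. By \eqref{harnack}, $k_h(x,y)$ lies between two positive constants which depend only on $x$ and $y$. So $\cK(H)$ is non-empty and compact for pointwise convergence, and its elements are positive. The same inequality gives, for $k\in\cK(H)$ and $x,y\in G$,
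\begin{equation}\label{comparable}
\frac{\Gr(e,y)}{\Gr(e,e)}\leq\frac{k(x,y)}{k(x,e)}\leq\frac{\Gr(e,e)}{\Gr(y,e)}.
\end{equation}

\begin{proposition}\label{extension}
For each $x\in G$, the function $\Theta_x(k,y)=k(x,y)/\Gr(e,y)$ extends from $\cK(H)\times G$ to a continuous positive function on $\cK(H)\times Y$. If $h_n\in H$ leaves every finite set, $k_{h_n}\to k$, and $y_n\in G$ tends to $y\in Y$, then
\begin{equation}\label{joint}
\frac{\Gr(x,h_ny_n)}{\Gr(e,h_n)\,\Gr(e,y_n)}\longrightarrow\Theta_x(k,y).
\end{equation}
\end{proposition}

\begin{proof}
Fix $y_0\in Y$. Choose disjoint closed neighborhoods $A$ of $\Lambda H$ and $B$ of $\pi(y_0)$ in $\Gf$. Let $V$ be the interior of $\pi^{-1}(B)$. Given $\ve\in(0,1/2]$, take $F$ from Theorem \ref{input} and set
$$\Theta^\ve_x(k,y)=\sum_{u,v\in F}k(x,u)M_F(u,v)K(v,y).$$
This finite sum makes sense for any function $k$ on $G\times G$ and any $y\in\Gm$. It is jointly continuous in $k$ and $y$.

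By Lemma \ref{convergence}, $h^{-1}x\in A$ for all but finitely many $h\in H$. For these $h$ and all $y\in V\cap G$, apply Theorem \ref{input} and Lemma \ref{factor} to the pair $(h^{-1}x,y)$. Dividing by $\Gr(e,h)\Gr(e,y)$, we get
\begin{equation}\label{sandwich}
(1-\ve)\frac{k_h(x,y)}{\Gr(e,y)}\leq\Theta^\ve_x(k_h,y)\leq\frac{k_h(x,y)}{\Gr(e,y)}.
\end{equation}
Letting $h$ tend to infinity gives $(1-\ve)\Theta_x\leq\Theta_x^\ve\leq\Theta_x$ on $\cK(H)\times(V\cap G)$.

The case $\ve=1/2$ shows that $\Theta_x$ is bounded on this set. Hence $\Theta^\ve_x\to\Theta_x$ uniformly there as $\ve\to0$. Since $V\cap G$ is dense in $V$, the continuous functions $\Theta_x^\ve$ converge uniformly on $\cK(H)\times V$. Their limit is the required extension near $y_0$. It is positive, because $\Theta_x(k,y)\geq k(x,e)/\Gr(e,e)$ by \eqref{comparable}.

Finally, let $y_n\to y_0$ and $k_{h_n}\to k$. Then $\Theta_x^\ve(k_{h_n},y_n)\to\Theta_x^\ve(k,y_0)$ for each $\ve$. Together with \eqref{sandwich}, this proves \eqref{joint}.
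\end{proof}

\begin{theorem}\label{fiber}
The formula $\Phi(k,y)(x)=\Theta_x(k,y)/\Theta_e(k,y)$ defines a continuous surjection $\cK(H)\times Y\to\pi^{-1}(\Lambda H)$. The set $\bigcup_{y\in G}\psm(Hy)$ is dense in $\pi^{-1}(\Lambda H)$. If all points of $\psm H$ are minimal, then $\pi^{-1}(\Lambda H)=\psm H$.
\end{theorem}

\begin{proof}
Continuity follows from Proposition \ref{extension}. Given $(k,y)$, choose $h_n$ and $y_n$ as in that proposition. By \eqref{joint}, $K(\cdot,h_ny_n)\to\Phi(k,y)$. By Lemma \ref{convergence}, $h_ny_n$ accumulates in $\Gf$ only at $\Lambda H$. So $\Phi(k,y)\in\pi^{-1}(\Lambda H)$.

Conversely, let $x_n\in G$ tend to $\alpha\in\pi^{-1}(\Lambda H)$. Write $x_n=h_ny_n$ with $h_n\in H$ and $y_n\in D\cap G$. Each set $hD$ is compact and misses $\Lambda H$, so $h_n$ leaves every finite set. Along a subsequence, $k_{h_n}\to k\in\cK(H)$ and $y_n\to y\in\pi^{-1}(D)\subset Y$. Then $\alpha=\Phi(k,y)$ by \eqref{joint}.

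For $y\in G$ we have $\psm(Hy)=\Phi(\cK(H)\times\{y\})$. Since $G$ is dense in $Y$, the density statement follows. If $\Phi(k,e)$ is minimal, then \eqref{comparable} forces $\Phi(k,y)=\Phi(k,e)$ for all $y\in G$. By continuity the same holds for all $y\in Y$.
\end{proof}

\section{Minimal points over the limit set}

Choose a closed neighborhood $A$ of $\Lambda H$ disjoint from $D$. By Theorem \ref{input}, there is a finite set $F\ni e$ such that
\begin{equation}\label{half}
\Gr_F(x,y)\geq\tfrac12\Gr(x,y)\qquad(x\in D\cap G,\ y\in A\cap G).
\end{equation}
The \emph{first return chain} on $HF$ has the substochastic kernel
$$Q(u,v)=\sum_g\mu(g)E_{HF}(ug,v).$$
Let $\mathcal C$ be the cone of positive harmonic functions $\varphi$ on $G$ for which $\nu^\varphi$ is carried by $\pi^{-1}(\Lambda H)$.

\begin{theorem}\label{minimal}
Restriction to $HF$ is an affine bijection from $\mathcal C$ onto the cone of positive $Q$-harmonic functions. The minimal points of $\pi^{-1}(\Lambda H)$ correspond to the minimal $Q$-harmonic functions equal to $1$ at $e$.
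\end{theorem}

\begin{proof}
Let $x\in G$, and choose $h\in H$ with $x\in hD$. Let $y_n\in G$ tend to $\alpha\in\pi^{-1}(\Lambda H)$. Then $h^{-1}y_n\in A$ for large $n$, and \eqref{half} gives
$$\sum_{u\in hF}E_{hF}(x,u)K(u,y_n)\geq\tfrac12K(x,y_n).$$
The sum is finite, so we may replace $y_n$ by $\alpha$. We then integrate against $\nu^\varphi$, where $\varphi\in\mathcal C$. By \eqref{hitting}, the $\varphi$-process visits $HF$ with probability at least $1/2$ from every starting point. By L\'evy's zero-one law, it visits $HF$ almost surely. Thus
\begin{equation}\label{reduced}
\varphi(x)=\sum_{u\in HF}E_{HF}(x,u)\varphi(u)\qquad(x\in G).
\end{equation}
So $\varphi$ is determined by its restriction to $HF$, and this restriction is $Q$-harmonic.

Conversely, extend a positive $Q$-harmonic function to $G$ by \eqref{reduced}, allowing infinite values for the moment. The extension $\varphi$ satisfies $\varphi(x)=\sum_g\mu(g)\varphi(xg)$ at every point. This holds outside $HF$ by the Markov property, and on $HF$ by $Q$-harmonicity. Since $\varphi$ is finite on $HF$ and the support of $\mu$ generates $G$, it is finite everywhere.

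By \eqref{hitting}, the $\varphi$-process visits $HF$ almost surely from every point, and hence infinitely often. By Lemma \ref{convergence}, $HF$ accumulates in $\Gf$ only at $\Lambda H$. So the limit of the process lies in $\pi^{-1}(\Lambda H)$, and $\varphi\in\mathcal C$.

By uniqueness of the Martin representation, the extreme rays of $\mathcal C$ are spanned by the minimal points of $\pi^{-1}(\Lambda H)$. An affine bijection preserves extreme rays.
\end{proof}

\section{Proof of Theorem \ref{C}: Geometric part}

We start with a covering argument of a kind familiar from the theory of self-affine sets. For $N\geq2$, let $\Delta$ be the set of vectors in $\R^N$ with positive coordinates, taken up to scaling. Let $D_j$ be the diagonal matrix with $j$-th entry $2$ and all other diagonal entries $1$.

\begin{lemma}\label{covering}
There are $\eta=\eta(N)>0$ and a compact set $\Omega\subset\Delta$ with non-empty interior having the following property. Let $M_1,\dots,M_N$ be matrices with positive entries such that $M_j$ is entrywise within $\eta$ of $D_j$. Then for every $c\in\Delta$, the closure of the set of points $M_{j_1}\cdots M_{j_n}c$ contains $\Omega$.
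\end{lemma}

\begin{proof}
Taking logarithms of the coordinates identifies $\Delta$ with the Euclidean space $E=\{v\in\R^N:\sum v_i=0\}$. The matrix $D_j$ acts as translation by a vector $\tau_j$ with $|\tau_j|\leq1$ and $\langle v,\tau_j\rangle=v_j\log2$. Let $\Omega$ be the closed ball of radius $3N$ about $0$.

Let $v\in\Omega$, and let $v_j$ be its largest coordinate. Since $|v|\leq\sum|v_i|\leq2Nv_j$, we have $\langle v,\tau_j\rangle\geq|v|/(3N)$. If $|v|\geq2N$, this gives $|v-\tau_j|^2\leq|v|^2-1/3$. If $|v|\leq2N$, then $|v-\tau_j|\leq2N+1<3N$. In both cases $D_j^{-1}v$ lies in the interior of $\Omega$.

By compactness of $\Omega$, this persists for small $\eta$: the matrices $M_j$ are invertible, and for every $v\in\Omega$ there is $j$ with $M_j^{-1}v\in\Omega$. Iterating, we can write
$$v=M_{j_1}\cdots M_{j_n}v^{(n)}\qquad\text{with }v^{(n)}\in\Omega.$$
By Birkhoff's theorem \cite{Birkhoff}, each $M_j$ is a strict contraction of Hilbert's projective metric on $\Delta$. The set $\Omega\cup\{c\}$ is bounded in this metric. Therefore $M_{j_1}\cdots M_{j_n}c\to v$.
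\end{proof}

From now on $H=W\times\langle z\rangle$ and $G=H*\langle s,t\rangle$, where $z$ has infinite order and $\langle s,t\rangle$ is free of rank two. The group $G$ is hyperbolic relative to $H$, so Section 4 applies.

Let $\nu$ be the uniform probability measure on $S\cup\{e\}$, where $S$ is a finite symmetric generating set of $W$. If $W$ is free, we take a basis and its inverses. By Kesten's theorem \cite{Kesten}, convolution by $\nu$ has norm $\rho<1$ on $\ell^2(W)$. Given $m$, we make the following choices, in this order.

\begin{enumerate}
\item An integer $r\geq1$ with $\rho^{-2r}>\max(m+1,2r+1)$. Let $B=\{b_1,\dots,b_N\}$ be the ball of radius $r$ in $W$, with indices taken modulo $N$.
\item A number $\delta\in(0,1/2)$, small in terms of $N$. It is specified in Proposition \ref{transfer}.
\item A convolution power $u=\nu^{*q}$ with $q\geq2r$ and $\rho^q\leq\delta/2$. Its support contains $B^{-1}B$.
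\item A number $\ve>0$ such that $(8N+6)\ve\leq\delta/2$, and such that $u(w)>(8N+4)\ve$ for all $w$ in the support of $u$.
\end{enumerate}

Put $s_i=b_i^{-1}sb_{i+1}$ and $t_i=b_i^{-1}tb_i$. We give the weight $2\ve$ to each of $t_1^{\pm1}$. We give the weight $\ve$ to each of $z^{\pm1}$, $s_i^{\pm1}$ for all $i$, and $t_i^{\pm1}$ for $i\neq1$. The total weight outside $H$ is then $(4N+2)\ve$.

The weights on $W$ involve a correction term. Let $\mathcal R$ be the compact convex set of symmetric non-negative functions $\kappa$ on $B^{-1}B$ with total mass $|\kappa|\leq(4N+2)\ve$. For $\kappa\in\mathcal R$, we give $W$ the weights
\begin{equation}\label{weights}
\theta u-\kappa,\qquad\text{where }\theta=1-(4N+4)\ve+|\kappa|\in(1/2,1).
\end{equation}
By (4), these are positive on the support of $u$. We obtain a symmetric, finitely supported probability measure $\mu_\kappa$ whose support generates $G$. Its Markov operator $P$ on $\ell^2(G)$ satisfies
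\begin{equation}\label{norm}
\|P\|\leq\rho^q+|\kappa|+(4N+4)\ve\leq\delta.
\end{equation}

The cosets $gH$ are the vertices of the Bass--Serre tree of $G$. This tree has one edge $(g,x)$ from $gH$ to $gxH$ for each $g\in G$ and $x\in\{s,t\}$. A step of the walk either stays in a coset or crosses one edge of the tree. The steps crossing $(g,s)$ and $(g,t)$ are exactly
\begin{equation}\label{wires}
gb_i\longleftrightarrow gsb_{i+1}\qquad\text{and}\qquad gb_i\longleftrightarrow gtb_i\qquad(1\leq i\leq N).
\end{equation}

For $x\in\{s,t\}$, let $U_x$ be the union of the cosets separated from $H$ by the edge $(e,x)$. For $y\in U_x$, define $c^x(y)\in\R^N$ as follows: $c_i^x(y)$ is the total weight of the paths from $b_i$ to $y$ which stay in $U_x$ after time $0$. By \eqref{wires}, splitting a path at its last vertex outside $U_x$ gives
\begin{equation}\label{exit}
\Gr(g,y)=\sum_{i=1}^N\Gr(g,b_i)\,c^x_i(y)\qquad(g\notin U_x,\ y\in U_x).
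\end{equation}

\begin{proposition}\label{transfer}
If $\delta$ is small enough in terms of $N$, then for every $\kappa\in\mathcal R$ the closure in $\Delta$ of $\{c^s(y):y\in U_s\}$ contains $\Omega$.
\end{proposition}

\begin{proof}
Let $A_x$ be the matrix with entries $A_x(i,j)=c^x_i(xb_j)$. For $x,x'\in\{s,t\}$ we have $xU_{x'}\subset U_x$. Let $y\in U_{x'}$, and split a path counted in $c_i^x(xy)$ at its last vertex outside $xU_{x'}$. This vertex lies in $xB$, so
\begin{equation}\label{recursion}
c^x(xy)=A_x\,c^{x'}(y).
\end{equation}

Write $\Gr^U$ for the Green function of the walk killed on leaving $U$. By \eqref{wires},
$$A_s(i,j)=\ve\,\Gr^{U_s}(sb_{i+1},sb_j),\qquad A_t(i,j)=\mu_\kappa(t_i)\,\Gr^{U_t}(tb_i,tb_j).$$
These entries are positive, since the support of $\mu_\kappa$ contains $B^{-1}B$. By \eqref{norm}, each entry of $\Gr^U$ differs from the corresponding entry of the identity matrix by at most $\delta/(1-\delta)\leq2\delta$. So $\ve^{-1}A_s$ is entrywise within $4\delta$ of the matrix $\Sigma$ of a cyclic permutation, and $\ve^{-1}A_t$ is entrywise within $4\delta$ of $D_1$.

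For $1\leq j\leq N$, put
$$w_j=s^jts^{N-j},\qquad M_j=\ve^{-N-1}A_s^jA_tA_s^{N-j}.$$
Since $\Sigma^N=I$, the matrix $M_j$ is close to $\Sigma^jD_1\Sigma^{-j}$, with an error which tends to $0$ with $\delta$ at a rate depending only on $N$. As $j$ varies, $\Sigma^jD_1\Sigma^{-j}$ runs through $D_1,\dots,D_N$. We choose $\delta$ so that the error is less than $\eta(N)$.

Every word $w_j$ begins with $s$. By \eqref{recursion}, for $y\in U_s$ we have $w_jy\in U_s$, and $c^s(w_jy)$ is proportional to $M_jc^s(y)$. Lemma \ref{covering}, applied to the positive vector $c=c^s(sb_1)$, completes the proof.
\end{proof}

\section{End of the proof of Theorem \ref{C}: Probabilistic part}

We first choose $\kappa$ so that it cancels the effect of the excursions out of $H$.

\begin{lemma}\label{return}
There is $\kappa\in\mathcal R$ for which the first return to $H$ of the $\mu_\kappa$-walk started at $e$ has the defective law $\theta u+\ve(\delta_z+\delta_{z^{-1}})$.
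\end{lemma}

\begin{proof}
For $h\in H$, let $J\kappa(h)$ be the total $\mu_\kappa$-weight of the paths from $e$ to $h$ which have at least two steps and whose interior vertices all lie outside $H$. Such a path leaves and reenters $H$ across the same edge of the tree. By \eqref{wires}, its endpoints lie in a common left translate of $B$, so $h\in B^{-1}B$. Reversing paths shows that $J\kappa$ is symmetric. Its mass is at most the probability $(4N+2)\ve$ that the first step leaves $H$. Thus $J$ maps $\mathcal R$ into itself.

The paths with $n$ steps contribute to $J\kappa(h)$ a polynomial in $\kappa$, which is at most $\delta^n$ by \eqref{norm}. So $J$ is continuous, and Brouwer's theorem gives $\kappa$ with $J\kappa=\kappa$. By \eqref{weights}, the law of the first return is $\theta u-\kappa+\ve(\delta_z+\delta_{z^{-1}})+J\kappa$.
\end{proof}

Fix this $\kappa$ and put $\mu=\mu_\kappa$. On $H\times H$, the function $\Gr$ is the Green function of the law in Lemma \ref{return}. Let $R$ be the operator of right convolution by $\theta u$ on $\ell^2(W)$. It is self-adjoint, and $\|R\|\leq\delta/2$. Let $n_j$ be the number of walks from $0$ to $n$ in $\Z$ with $j$ steps $\pm1$. Since $z$ commutes with $W$, sorting paths by their number $j$ of steps $z^{\pm1}$ gives
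\begin{equation}\label{Tn}
\Gr(w,z^nw')=T_n(w,w'),\qquad T_n=\sum_{j\geq0}n_j\,\ve^j(I-R)^{-j-1},
\end{equation}
for $w,w'\in W$. The series converges in norm. So $T_n$ is a positive operator on $\ell^2(W)$ which commutes with the left regular representation $\lambda$.

Let $k\in\cK(H)$ be a limit of a subsequence of $k_{z^n}$ as $n\to+\infty$.

\begin{lemma}\label{rank}
The matrix $\Psi=(k(b,b'))_{b,b'\in B}$ has rank at least $\rho^{-2r}$.
\end{lemma}

\begin{proof}
By \eqref{Tn}, $k(b,b')$ is a limit of $T_n(b,b')/T_n(e,e)$. So $\Psi$ is symmetric and positive semidefinite with unit diagonal, and its entries lie in $[0,1]$. The probability measure $p=\nu^{*r}$ has support $B$. Since $T_n^{1/2}$ commutes with $\lambda$,
$$\sum_{b,b'}p(b)p(b')T_n(b,b')=\|T_n^{1/2}\lambda(p)\delta_e\|^2=\|\lambda(p)T_n^{1/2}\delta_e\|^2\leq\rho^{2r}\,T_n(e,e).$$
Let $\Psi'$ be the matrix with entries $\sqrt{p(b)}\,k(b,b')\sqrt{p(b')}$. Then $\tr\Psi'=1$, and
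$$\tr(\Psi'^2)=\sum_{b,b'}p(b)p(b')k(b,b')^2\leq\sum_{b,b'}p(b)p(b')k(b,b')\leq\rho^{2r}.$$
The Cauchy--Schwarz inequality for the eigenvalues gives
$$\rk\Psi=\rk\Psi'\geq\frac{(\tr\Psi')^2}{\tr(\Psi'^2)}\geq\rho^{-2r}.\qedhere$$
\end{proof}

\begin{theorem}\label{large}
For this measure $\mu$, the set $\pi^{-1}(\Lambda H)$ contains a compact convex set $C$ of dimension $m$. Every function in $C$ is non-minimal and has ratio bounded above and below with $\Phi(k,e)\in\psm H$. If $W$ is free, $C$ can be chosen disjoint from $\psm H$.
\end{theorem}

\begin{proof}
For $v\in\R^N$ put $Lv=\sum_iv_i\,k(\cdot,b_i)$, a function on $G$. Its restriction to $B$ is $\Psi v$. By Lemma \ref{rank} and the choice of $r$,
\begin{equation}\label{ranks}
\rk L\geq\rk\Psi>\max(m+1,2r+1).
\end{equation}

The sets $z^nU_s$ are pairwise disjoint. So for a fixed $g\in G$ we have $z^{-n}g\notin U_s$ for all large $n$. Apply \eqref{exit} to $z^{-n}g$, divide by $\Gr(e,z^n)$, and pass to the limit. This gives
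$$k(\cdot,y)=L\,c^s(y)\qquad(y\in U_s).$$
By Theorem \ref{fiber}, the function $Lv/Lv(e)$ belongs to $\pi^{-1}(\Lambda H)$ whenever $v=c^s(y)$ with $y\in U_s$. The set $\pi^{-1}(\Lambda H)$ is closed. So by Proposition \ref{transfer}, the same holds for every $v$ in the cone $\widehat\Omega\subset\R^N$ over $\Omega$.

Let $V$ be a closed Euclidean ball of positive radius in $\widehat\Omega$. The set
$$C_V=\{Lv/Lv(e):v\in V\}\subset\pi^{-1}(\Lambda H)$$
is compact and convex. It has dimension $\rk L-1>m$, and we let $C$ be a compact convex subset of dimension $m$. By \eqref{comparable}, each function in $C_V$ has ratio bounded above and below with $k(\cdot,e)=\Phi(k,e)$. Hence each of them dominates a positive multiple of any other one. As $C_V$ is not a point, none of them is minimal.

Now suppose that $W$ is free. Then $u$ is a radial function on the Cayley tree of $W$. So $\Gr(b,wz^n)$, for $b,w\in W$ and $n\in\Z$, depends only on $n$ and on the distance $d(b,w)$. As $b$ ranges over the ball $B$, this distance takes at most $2r+1$ values. Consequently, for $h\in H$ the function $K(\cdot,h)$ is constant on the blocks of some partition of $B$ into at most $2r+1$ parts.

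There are only finitely many such partitions. Therefore the restrictions to $B$ of all points of $\psm H$ lie in a finite union of linear subspaces of $\R^B$, each of dimension at most $2r+1$. By \eqref{ranks}, their preimages under $\Psi$ are proper subspaces of $\R^N$. Choose $V$ disjoint from these preimages. Then $C_V\cap\psm H=\emptyset$.
\end{proof}

Corollary \ref{D} is the case $W=\F_2$. Indeed, any $\alpha\in C$ contradicts a), and the pair $\alpha$, $\beta=\Phi(k,e)$ contradicts b).

\begin{remark}\label{adapted}
On the same group, let $\mu$ be supported on $H\cup\langle s,t\rangle$ instead. Write $y\in G$ as $hy'$, where $h\in H$ and the normal form of $y'$ does not begin with an element of $H$. Every path from $H$ to $y$ then passes through $h$. Hence $k(\cdot,y)$ is proportional to $k(\cdot,h)$ for every $k\in\cK(H)$, and Theorem \ref{fiber} gives $\pi^{-1}(\Lambda H)=\psm H$. This agrees with \cite{WoessFree}.
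\end{remark}

The construction above relies on the finite cuts \eqref{wires}. This suggests two problems.

\medskip
\noindent{\bf Questions.}
\begin{enumerate}
\item[c)] Is there a one-ended relatively hyperbolic group whose parabolic fibers have unbounded dimension as the measure varies, while the sets $\psm H$ have bounded dimension?
\item[d)] For which groups $H$ is the dimension of the Martin boundary of $H*\F_2$ bounded over all finitely supported generating measures? It is bounded for virtually abelian $H$ by \cite{DGGP}, and for hyperbolic $H$ by \cite{Ancona}.
\end{enumerate}

\end{document}
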